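\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}\newcommand{\fE}{\mathfrak E}
\newcommand{\fK}{\mathfrak K}\newcommand{\fM}{\mathfrak M}\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}\newcommand{\fQ}{\mathfrak Q}\newcommand{\fS}{\mathfrak S}
\newcommand{\fV}{\mathfrak V}\newcommand{\fZ}{\mathfrak Z}
\newcommand{\oM}{\overline{\mathcal M}}\newcommand{\oC}{\overline C}
\newcommand{\PP}{\mathbb P}\newcommand{\VV}{\mathbb V}
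\newcommand{\vir}{\mathrm{vir}}\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Sec}{Sec}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\vdim}{vdim}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\fib}{fib}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Non-toroidal birational invariance]{Non-toroidal birational invariance in logarithmic Gromov--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The virtual class of logarithmic Gromov--Witten theory is known to be preserved by birational morphisms that are logarithmically \'etale. We remove this hypothesis: the class is preserved away from curves that move in the center with excess dimension. For surfaces, primary invariants of every genus are unchanged by any modification of the boundary. For threefolds this fails in every genus.
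\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

This paper concerns the following question. Abramovich and Wise \cite[Theorem~1.1.1]{AW} proved that a proper birational morphism $h\colon Y\to X$ of logarithmically smooth varieties preserves the virtual class of the space of stable logarithmic maps, provided $h$ is logarithmically \'etale. What happens when it is not? The simplest case, singled out in \cite[Section~1.3]{AW} as lying outside their theorem, is the blow-up of the toric plane at a point not fixed by the torus.

Throughout, $X$ and $Y$ are smooth projective varieties of dimension $n\ge2$, with the logarithmic structures of simple normal crossings divisors $D_X$ and $D_Y$, possibly empty. The map $h$ is any birational morphism of logarithmic schemes with $h_*D_Y=D_X$. Toroidal singularities can be removed beforehand by logarithmic modifications, to which \cite{AW} applies. A \emph{center} of $h$ is a reduced closed subscheme $Z\subset X$, of codimension at least two, over whose complement $h$ is logarithmically \'etale. A center always exists, and we fix one. It may be singular or reducible.

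Numerical data $\Gamma=(g,\beta,v_1,\dots,v_m)$ on $X$ consist of a genus, a numerical curve class and $m$ contact orders. We regard a contact order as a monomial valuation with integer weights along a stratum. The nontrivial ones are the integer-valued divisorial valuations whose log discrepancy $a_X(v)$ with respect to $(X,D_X)$ is zero. Write
\[
K_Y+D_Y=h^*(K_X+D_X)+R,
\]
where $R\ge0$ is the divisor of the logarithmic Jacobian. Since $a_X(v)=a_Y(v)+v(R)$ and $a_Y\ge0$, each $v_j$ is also a contact order on $Y$, and $v_j(R)=0$. Define $h^!\Gamma=(g,\beta_Y,v_1,\dots,v_m)$ by
\[
h_*\beta_Y=\beta,\qquad \beta_Y\cdot F=\sum_jv_j(F)\quad\text{for each exceptional prime divisor }F.
\]
This lift is compatible with composition. Stabilization \cite[Theorem~B.6]{AMW} gives $\pi\colon\oM_{h^!\Gamma}(Y)\to\oM_\Gamma(X)$. The two spaces have the same virtual dimension $d$, because $\beta_Y\cdot R=0$. We study
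\[
\Delta_\Gamma=\pi_*[\oM_{h^!\Gamma}(Y)]^\vir-[\oM_\Gamma(X)]^\vir\ \in\ A_d(\oM_\Gamma(X)).
\]

Let $\cA_X$ be the Artin fan of $X$. A \emph{subcurve} $C'\subset C$ is a nonempty union of components; in families, the nodes separating it from the rest of $C$ are required to persist. Let $\fZ$ be the algebraic stack parameterizing a prestable logarithmic map $C\to\cA_X$, a subcurve $C'$, and a lift of $C'\to\cA_X$ to $Z$.

\begin{definition}\label{def:exc}
A point $f\colon C\to X$ of $\oM_\Gamma(X)$ is \emph{excessive} if it has a subcurve $C'$ with $f(C')\subset Z$ and
\begin{equation}\label{eq:exc}
\dim_{(f,C')}\fZ\ \ge\ 3g-3+m+\chi(C',f^*T_X^{\log}).
\end{equation}
\end{definition}

For $C'=C$ the inequality says that $f$ moves inside $Z$ in a family of dimension at least $d$.

\begin{theorem}\label{thm:main}
For every $h$ and every $\Gamma$, the excessive maps form a closed subset of $\oM_\Gamma(X)$, and $\Delta_\Gamma$ is supported on it. In particular, if no map is excessive then
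\[
\pi_*[\oM_{h^!\Gamma}(Y)]^\vir=[\oM_\Gamma(X)]^\vir .
\]
\end{theorem}

The logarithmically \'etale case is $Z=\emptyset$. For a smooth blow-up there is also a purely numerical criterion.

\begin{theorem}\label{thm:smooth}
Let $S$ be a closed stratum of $X$, possibly $X$ itself. Suppose that $Z\subset S$ is smooth, connected and transverse in $S$ to the smaller strata, that $Y$ is the blow-up of $X$ along $Z$, and that $D_Y=h^{-1}(D_X)_\red$. Then $\Delta_\Gamma$ is supported on the locus of maps having a subcurve $C'$ in $Z$ such that either
\begin{enumerate}[label=(\roman*)]
\item $\chi(C',f^*N_{Z/S})<0$, or
\item $\chi(C',f^*N_{Z/S})=0$, $C'=C$ and $S=X$.
\end{enumerate}
\end{theorem}

\subsection{Implications for logarithmic Gromov--Witten invariants}

When $\Delta_\Gamma=0$, all invariants with insertions pulled back from $X$ or from the moduli space of curves agree.

\begin{corollary}\label{cor:low}
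We have $\Delta_\Gamma=0$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $g=0$, and $T_X^{\log}$ has nef pullback under every map $\PP^1\to Z$. This holds whenever $Z$ contains no rational curve.
\item $g=1$, $\beta\ne0$, and $Z$ is finite and disjoint from the singular locus of $D_X$.
\item $g\le1$, $h$ is as in Theorem~\ref{thm:smooth}, $\det N_{Z/S}$ has nonnegative degree on the curves in $Z$ of geometric genus at most $g$, and either $g=0$ or $Z\subset D_X$.
\end{enumerate}
\end{corollary}

In higher genus, components contracted to $Z$ can make a map excessive. In low dimension they do not affect primary invariants. Let $\ev\colon\oM_\Gamma(X)\to X^m$ be the evaluation map.

\begin{theorem}\label{thm:primary}
Suppose that $n\le3$, that $\beta\ne0$, and that $Z$ is finite and disjoint from the singular locus of $D_X$. Then $\ev_*\Delta_\Gamma=0$ in $A_d(X^m)$, in every genus. In particular
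\[
\langle h^*\alpha_1,\dots,h^*\alpha_m\rangle^Y_{h^!\Gamma}=\langle\alpha_1,\dots,\alpha_m\rangle^X_\Gamma .
\]
\end{theorem}

The statement one would most like is that the theory is unchanged by every $h$ that is an isomorphism over the interior $X\smallsetminus D_X$. For surfaces we determine how much of this is true, with no condition on the center.

\begin{theorem}\label{thm:surfaces}
Let $n=2$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $h$ is an isomorphism over the interior, or that $\beta\ne0$. Then $\Delta_\Gamma=0$ for $g\le1$, and $\ev_*\Delta_\Gamma=0$ for all $g$.
\item Fix $g\ge2$. Then $\Delta_\Gamma=0$ for all $\Gamma$ of genus $g$ if and only if $h$ is logarithmically \'etale.
\end{enumerate}
\end{theorem}

For threefolds the statement is false in every genus, even numerically.

\begin{proposition}\label{prop:threefold}
There are a morphism $h$ of threefolds that is an isomorphism over the interior, and a class $\beta\ne0$, such that
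\[
\sum_{g\ge0}\deg(\Delta_{(g,\beta)})\,t^{2g}=-\Bigl(\frac{t/2}{\sin(t/2)}\Bigr)^2 .
\]
There is also such a morphism with affine interior, and data $\Gamma$ of genus zero, with $\deg\Delta_\Gamma=-1$.
\end{proposition}

In genus zero the first example has equality in \eqref{eq:exc} and has $\chi(C,f^*N_{Z/S})=-1$. So the thresholds in Theorems~\ref{thm:main} and~\ref{thm:smooth}(i) cannot be improved. We do not compute $\Delta_\Gamma$ in general when excessive maps exist. We also do not know whether the hypothesis on the singular locus of $D_X$ is needed when $n\ge3$.

\subsection{Gromov--Witten invariants under birational morphisms}

The closest earlier results are the following.
\begin{enumerate}
\item The theorem of \cite{AW} has been extended to $K$-theory by Chou, Herr and Lee \cite{CHL}, to punctured maps by Johnston \cite{J1,J2}, and to pierced maps by Herr, Holmes and Spelier \cite{HHS}. All of these keep the logarithmically \'etale hypothesis.
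\item For the blow-up of a point with empty boundary, Gathmann \cite{Ga} treated convex varieties in genus zero. Hu \cite{Hu} proved the equality of numerical invariants when $g\le1$ or $n\le3$. Corollary~\ref{cor:low}(ii) and Theorem~\ref{thm:primary} are modeled on his statements, and extend them to cycles, to pairs, and to arbitrary morphisms with finite center. By a counterexample of Lee and Yun \cite{LY}, the condition $n\le3$ cannot be omitted.
\item For smooth centers in genus zero with empty boundary, Lai \cite{Lai} and Manolache \cite{Man} compared virtual classes under convexity hypotheses. Lee and Yun \cite{LY}, refining a numerical theorem of Chen and Du, proved the case $g=0$, $D_X=\emptyset$ of Corollary~\ref{cor:low}(iii). They also give relative variants, and comparisons of $X$ with $(Y,\text{exceptional divisor})$ in positive genus.
\item Bousseau, Brini and van Garrel \cite[Proposition~4.3]{BBG} compare genus zero invariants of Looijenga pairs under the blow-up of a boundary point. They take the strict transform as the new boundary, so their map is not a morphism of logarithmic schemes.
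\end{enumerate}
The results for smooth centers do not combine through weak factorization to give ours, since the intermediate centers need not satisfy any positivity condition.

\subsection{Thickened Artin fans}

The method of \cite{AMW,AW} is to pull $h$ back from a morphism of universal targets and apply the pushforward formula of Costello \cite{Cos,HW}. Only toroidal morphisms are pulled back from the Artin fan. We therefore construct smooth morphisms
\[
X\longrightarrow\cX\longrightarrow\cA_X
\]
such that $\cX$ agrees with $\cA_X$ away from $Z$, but remembers an infinitesimal neighborhood of $Z$. If the neighborhood is large enough, $h$ is pulled back from a morphism $\cY\to\cX$.

The stack $\cX$ is a higher Artin stack. It is built from quasi-smooth closed immersions and Weil restriction along them, tools developed for derived blow-ups by Khan and Rydh \cite{KR} and by Hekking, Khan and Rydh \cite{HKR}. Its useful property is that a curve in $\cX$ with no component over $Z$ is unobstructed, whatever its genus.

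\subsection{Outline of proof}

We construct a derived stack $\fM$ of logarithmic maps to $\cX$, and a derived stack $\fN$ of logarithmic maps to $\cY$ that are stable relative to $\cX$. They fit in a diagram
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\oM_{h^!\Gamma}(Y)\ar[r]^-\pi\ar[d]&\oM_\Gamma(X)\ar[d]^\psi\\
\fN\ar[r]^-\varpi&\fM,}}
\end{equation}
in which the upper spaces carry their natural derived structures.

\begin{proposition}[see Section~\ref{sec:alg}]\label{prop:alg}
The stacks $\fM$ and $\fN$ are Artin. Each is quasi-smooth over a logarithmically smooth stack of dimension $3g-3+m$.
\end{proposition}

\begin{proposition}[see Section~\ref{sec:cart}]\label{prop:cart}
Diagram~\eqref{eq:square} is cartesian, $\psi$ is quasi-smooth, and $\varpi$ is proper and of Deligne--Mumford type.
\end{proposition}

\begin{proposition}[see Section~\ref{sec:univ}]\label{prop:dim}
There are an open substack $\fM^\circ$ and a closed substack $\fE$ of $\fM$ such that $\varpi$ is an isomorphism over $\fM^\circ$, the set $\psi^{-1}\fE$ is the set of excessive maps, and $\fM\smallsetminus(\fM^\circ\cup\fE)$ has everywhere dimension less than $\vdim\fM$.
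\end{proposition}

Theorems~\ref{thm:main} and~\ref{thm:smooth} follow by excision in Section~\ref{sec:vir}. The remaining statements are proved in Sections~\ref{sec:low}--\ref{sec:ex}.

\subsection{Conventions}

The ground field is algebraically closed of characteristic zero, and Chow groups have rational coefficients. Artin stacks may be derived and higher, and are locally almost of finite presentation. Fiber products are derived fiber products of underlying stacks. Dimension, finiteness and properness refer to classical truncations.

Grading is cohomological. A morphism with perfect cotangent complex is smooth, respectively quasi-smooth, when its tangent complex $T$ lies in degrees $\le0$, respectively $\le1$. The \emph{linear stack} $\VV(P)$ of sections of a perfect complex $P$ is Artin, and is smooth when $P$ lies in degrees $\le0$. We write $\cA=[\mathbb A^1/\mathbb G_m]$, and we often omit pullbacks from the notation for complexes.

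\section{Construction of $\cX$ and $\cY$}

\subsection{Weil restrictions}

Let $p\colon P\to T$ be a proper quasi-smooth morphism of derived schemes. For a stack $F$ over $P$, the Weil restriction $p_*F$ sends a $T$-scheme $T_1$ to $\Map_P(P\times_TT_1,F)$. We use two facts.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If $F\to P$ is a separated morphism of derived schemes, almost of finite presentation, then $p_*F$ is Artin. Indeed, it is a fiber of $\Map_T(P,F)\to\Map_T(P,P)$, and these mapping stacks are Artin by \cite[Theorem~5.1.1]{HLP}.
\item\label{W2} If $F\to G$ has perfect cotangent complex, so does $p_*F\to p_*G$. Its tangent complex at a section $\sigma$ is $Rp_*\sigma^*T_{F/G}$; see \cite[Section~10.1]{KhL}.
\end{enumerate}

Recall from \cite[Section~2]{AW} that $X\to\cA_X$ is strict, smooth and surjective, with relative tangent bundle $T_X^{\log}$. The points of $\cA_X$ correspond to the strata of $X$. If $D_X$ has $a$ components, they define a representable \'etale map $\cA_X\to\cA^a$. Thus $\cA_X$ has quasi-affine diagonal, and \ref{W1} applies to base changes of any map from a projective derived scheme to $\cA_X$.

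\subsection{The stack of closed immersions}

Fix $c\ge1$. Let $\cH(T)$ be the space of quasi-smooth closed immersions $T'\to T$ of virtual codimension $c$. These are the closed immersions that are locally derived zero loci of $c$ functions; $T'$ may be empty. Let $\cB=[\mathbb A^c/\mathrm{GL}_c]$ be the stack of pairs $(V,s)$ of a rank $c$ bundle and a section. Taking the derived zero locus $T_s$ defines a map $\cB\to\cH$.

\begin{lemma}\label{lem:H}
\begin{enumerate}[label=(\roman*)]
\item The stack $\cH$ is Artin. The map $\cB\to\cH$ is smooth and surjective, and $T_{\cB/\cH}$ lies in degrees $\le-1$.
\item For a family $C$ of projective nodal curves, $\Map(C,\cH)$ is Artin.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $T'\to T$, put $\cI=\fib(\cO_T\to\cO_{T'})$. This is a perfect complex in degrees $\le0$. A section of $\cI\otimes V$ is the same as a section $s$ of $V$ together with a $T$-morphism $T'\to T_s$. That this morphism be an equivalence is an open condition, as it concerns a map of perfect complexes. The condition holds exactly when $V^\vee\to H^0(\cI)$ is surjective: near $T'$, both say that the components of $s$ differ from $c$ local equations of $T'$ by an invertible matrix, and elsewhere both say that $s$ does not vanish.

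Hence $T\times_\cH\cB$ is open in $\VV(\cI\otimes V)$ over $T\times B\mathrm{GL}_c$. Its tangent complex over $T$ is the cone of $V^\vee\otimes V\to\cI\otimes V$, which lies in degrees $\le-1$. The map $\cB\to\cH$ is locally surjective by definition. This proves (i).

In the same way, the fibers of $\Map(C,\cB)\to\Map(C,\cH)$ are open in the linear stacks $\VV(R\Gamma(C,\cI\otimes V))$ over the stack of bundles on $C$. They are smooth by (i) and \ref{W2}, and $\Map(C,\cB)$ is Artin. For (ii) it remains to see that the geometric fibers are nonempty.

So let $C$ be a single curve. The sheaf $H^0(\cI)$ has fibers of dimension at most $c$. It is therefore a quotient of $\cO^c$ on some dense open set containing the nodes and the points where it is not locally free. At each remaining point it is free over a discrete valuation ring, and we extend $\cO^c$ across that point by splitting the surjection generically and choosing a lattice in its kernel. This gives a surjection $V^\vee\to H^0(\cI)$ with $V$ of rank $c$. It lifts to $\cI$ because $C$ has cohomological dimension one.
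\end{proof}

\subsection{The thickened Artin fan}

The construction depends on a quasi-smooth closed immersion $i\colon W\to X$ of virtual codimension $c$ with support $Z$, and on a smooth morphism $W\to\cW$ over $\cA_X$. We use two choices.
\begin{enumerate}[label=(\Alph*)]
\item For Theorem~\ref{thm:main}, $W$ is the derived zero locus of a section of a vector bundle, and $\cW=W$. Every closed subscheme with support $Z$ is the truncation of such a $W$, since $X$ is projective.
\item For Theorem~\ref{thm:smooth}, $W=Z$, and $\cW\subset\cA_X$ is the reduced closed substack with preimage $S$. Transversality means that $W\to\cW$ is smooth.
\end{enumerate}
In both cases $Z=W\times_\cW\cW_\red$.

Let $\cX^+$ be the stack whose $T$-points consist of a map $T\to\cA_X$, an object $T'\to T$ of $\cH(T)$, and a map $T'\to\cW$ over $\cA_X$. It is Artin by Lemma~\ref{lem:H} and \ref{W1}. The chosen data define a map $X\to\cX^+$.

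\begin{lemma}\label{lem:smooth}
The map $X\to\cX^+$ is smooth.
\end{lemma}

\begin{proof}
Take a $T$-point of $\cX^+$, with closed immersion $j\colon T'\to T$. A lift to $X$ consists of a map $x\colon T\to X$ over $\cA_X$ and a map $T'\to W$ over $\cW$ lying above $x|_{T'}$, such that $T'\to T\times_XW$ is an equivalence. The last condition is open. So $X\times_{\cX^+}T$ is open in
\begin{equation}\label{eq:fiber}
(X\times_{\cA_X}T)\ \times_{j_*(X\times_{\cA_X}T')}\ j_*(W\times_\cW T').
\end{equation}
By \ref{W2}, the right factor is smooth over $T$, because $j$ is affine. The left factor maps to the middle one with tangent complex $\cI\otimes T_X^{\log}$, which lies in degrees $\le0$. Hence \eqref{eq:fiber} is smooth over $T$.
\end{proof}

\begin{definition}
The \emph{thickened Artin fan} $\cX$ is the open image of $X$ in $\cX^+$. Let $\cX'\to\cX$ be the universal closed immersion, and put $\cZ=\cX'\times_\cW\cW_\red$.
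\end{definition}

By construction $X\times_\cX\cX'=W$ and $X\times_\cX\cZ=Z$.

\begin{proposition}\label{prop:tangent}
\begin{enumerate}[label=(\roman*)]
\item The map $\cX\to\cA_X$ is smooth, and $T_{\cX/\cA_X}$ lies in degrees $\le-1$ away from $\cZ$.
\item The map $\cZ\to\cW_\red$ is smooth, and $T_{\cZ/\cW_\red}$ lies in degrees $\le-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Smoothness can be checked on the smooth covers $X$ and $Z$. Away from $\cZ$ we have $T'=\emptyset$, so $\cX\to\cA_X$ is an open immersion there. This proves (i).

The pullback of $T_{\cZ/\cW_\red}$ to $Z$ is the cone of $T_{X/\cX}|_Z\to T_{Z/\cW_\red}$. We need this map to be surjective on $H^0$. In case (A) its target is zero. In case (B), formula \eqref{eq:fiber} identifies $T_{X/\cX}$ with the sheaf of sections of $T_X^{\log}$ whose restriction to $Z$ lies in the subbundle $T_{Z/\cW}$. The map is then restriction, which is surjective.
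\end{proof}

\subsection{Descent of the birational morphism}\label{sec:descent}

\begin{proposition}\label{prop:descent}
In case (B), and for a suitable $W$ in case (A), there is an ideal sheaf $\cJ$ on $\cX$ whose blow-up $\cY$ satisfies $Y=X\times_\cX\cY$. Each exceptional prime divisor and each component of $D_Y$ is the pullback of a Cartier divisor on $\cY$.
\end{proposition}

\begin{proof}
Blow-ups and finite intersections of ideals commute with the smooth base change $X\to\cX$. In case (B), take the ideal of $\cZ$.

In case (A), choose an effective exceptional divisor $E$ with $-E$ relatively ample, which is possible as $X$ is smooth. After multiplying $E$, we may assume that $Y$ is the blow-up of $J=h_*\cO(-E)$, and that $\cO(-E)$ and $\cO(-E-F)$ are relatively globally generated for each exceptional prime divisor $F$. The ideals $J$ and $J_F=h_*\cO(-E-F)$ are finite intersections of valuation ideals $\{\ord_G\ge e\}$ with $G$ exceptional. We show that these valuation ideals descend to $\cX$.

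If $h(G)\not\subset Z$, then $h$ is logarithmically \'etale at the generic point of $G$. So $\ord_G$ is monomial, and its valuation ideals come from $\cA_X$. The other ideals define finitely many subschemes $Q$ supported in $Z$. Choose $W$ to contain all of them. Then $Q$ is the pullback of the closed substack $\cX'\times_WQ$ of $\cX$.

Thus $J$ and the $J_F$ descend. They generate $\cO(-E)$ and $\cO(-E-F)$ on $Y$, so $F$ descends. In both cases, the strict transform of a component of $D_X$ differs from its pullback by exceptional divisors, so it descends too.
\end{proof}

We write $\cF$ for the descent of $F$. Suppose $D_Y$ has $b$ components, and let $\cA^b\to\cA^a$ be the monomial map induced by $h$. Put $\cA_Y=\cA_X\times_{\cA^a}\cA^b$. This is an Artin fan, \'etale over $\cA^b$. The strict smooth map $Y\to\cA_Y$ factors through a smooth map $\cY\to\cA_Y$.

We need one auxiliary model. Choose a smooth subdivision $\cA_1\to\cA_X$ in which every nontrivial $v_j$ lies on a ray. Let $X_1$ and $\cX_1$ be the base changes of $X$ and $\cX$. Let $\cZ_1\subset\cX_1$ be the locus where $\cJ\cO_{\cX_1}$ is not invertible. Its preimage $Z_1\subset X_1$ has codimension at least two, and we have a morphism
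\begin{equation}\label{eq:toroidal}
\cX_1\smallsetminus\cZ_1\longrightarrow\cY .
\end{equation}
The center of a nontrivial $v_j$ on $Y$ is the closure of the image of a boundary divisor of $X_1\smallsetminus Z_1$. It is therefore the preimage of a closed substack $\cY_j\subset\cY$. This substack is open and closed in the intersection of the boundary divisors $\cF$ with $v_j(F)>0$, since the same is true on $Y$. For trivial $v_j$ put $\cY_j=\cY$.

\section{Algebraicity}\label{sec:alg}

Let $\fA$ be the stack of minimal prestable logarithmic maps to $\cA_X$ with the genus and contact orders of $\Gamma$. It is algebraic and logarithmically \'etale over the stack of prestable curves \cite[Propositions~3.1 and~3.2]{AW}. So it is logarithmically smooth of dimension $3g-3+m$, and the locus $\fA^\circ$ where its logarithmic structure is trivial is dense.

Let $\fP$ be the stack of commutative squares of logarithmic maps
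\[
\xymatrix{C\ar[r]\ar[d]_\tau&\cA_Y\ar[d]\\ \oC\ar[r]&\cA_X}
\]
whose bottom row has this genus and these contact orders, and in which $\tau$ is a partial stabilization. Then $R\tau_*\cO_C=\cO_{\oC}$. The stack $\fP$ maps to $\fA$. It is algebraic, and strict and \'etale over the stack of logarithmic maps to $\cA_Y$, by \cite[Proposition~3.4, Lemma~4.1, Section~5.1]{AW}. These arguments apply to any morphism of Artin fans, and do not use the finiteness of automorphisms imposed there.

Given a family of curves $C\to\cA_X$ and a stack $F$ over $\cA_X$, write $\Sec(C,F)$ for the derived stack of lifts $C\to F$. It is the Weil restriction of $F\times_{\cA_X}C$ to the base of the family. For $F=Y$ or $\cY$ we use lifts of $C\to\cA_Y$ instead. Define $\fM=\Sec(C,\cX)$ over $\fA$. Over $\fP$, define
\[
\fN\subset\Sec(\oC,\cX)\times_{\Sec(C,\cX)}\Sec(C,\cY)
\]
as the open substack where
\begin{enumerate}
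\item the map $C\to\oC\times_\cX\cY$ is stable;
\item the $j$th marking has contact order $v_j(F)$ with each boundary divisor $\cF$, and maps to $\cY_j$;
\item the degree of $\cO(\cF)$ on $C$ is $\sum_jv_j(F)$ for each exceptional $F$.
\end{enumerate}
Conditions (2) and (3) are open and closed. The map $\varpi\colon\fN\to\fM$ retains $\oC\to\cX$.

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
The stack $\Sec(C,\cX)$ is open in $\Sec(C,\cX^+)$. Over $\Map(C,\cH)$, the latter is the Weil restriction of a base change of $\cW\to\cA_X$ along the universal closed subscheme of $C$. That subscheme is proper and quasi-smooth over the base. So $\Sec(C,\cX)$ is Artin by Lemma~\ref{lem:H} and \ref{W1}. The map $\cY\to\cX\times_{\cA_X}\cA_Y$ is schematic and separated, so $\fN$ is Artin by \ref{W1}.

The tangent complex of $\fM$ over $\fA$ is $R\Gamma(C,T_{\cX/\cA_X})$, which lies in degrees $\le1$. Since $R\tau_*\cO_C=\cO_{\oC}$, the map $\Sec(\oC,\cX)\to\Sec(C,\cX)$ is \'etale. So the tangent complex of $\fN$ over $\fP$ is $R\Gamma(C,T_{\cY/\cA_Y})$, again in degrees $\le1$.
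\end{proof}

In particular $\vdim\fM=3g-3+m+\chi(C,T_{\cX/\cA_X})$, a locally constant function on $\fM$.

\section{The cartesian diagram}\label{sec:cart}

We give $\oM_\Gamma(X)$ its derived structure as an open substack of $\Sec(C,X)$ over $\fA$, and likewise for $Y$.

\begin{proof}[Proof of Proposition~\ref{prop:cart}]
The tangent complex of $\psi$ is $R\Gamma(C,T_{X/\cX})$. It lies in degrees $\le1$ by Lemma~\ref{lem:smooth}.

Since $Y=X\times_\cX\cY$, the fiber product $\oM_\Gamma(X)\times_\fM\fN$ is open in the stack
\[
\Sec(\oC,X)\times_{\Sec(C,X)}\Sec(C,Y)
\]
over $\fP$. It is therefore \'etale over the derived stack of prestable logarithmic maps to $Y$. Consider a point of this stack at which $\oC\to X$ is stable. A component of $C$ not contracted by $\tau$ is then stable for $C\to Y$. A contracted component is constant in $Y$ exactly when it is constant in $\oC\times_XY$. So condition (1) is equivalent to the stability of $C\to Y$. Conditions (2) and (3) say that its numerical data are $h^!\Gamma$. Finally $\oC\to X$ is the stabilization of $C\to X$, and it is uniquely determined as a logarithmic map \cite[Theorem~B.6]{AMW}. The \'etale map is thus an isomorphism onto $\oM_{h^!\Gamma}(Y)$.

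For properness, let $\fK_0$ be the stack of ordinary maps from $m$-marked prestable curves of genus $g$ to $\cX$. It is Artin over the algebraic stack of ordinary maps to $\cA_X$, by Section~\ref{sec:alg}. Take a family $\oC\to\cX$ over a classical affine scheme $T$ of finite type. Let $P$ be the truncation of $\oC\times_\cX\cY$, with the logarithmic structure pulled back from $\cA_Y$. It is projective over $T$.

By \cite[Theorem~B.6]{AMW}, the truncation of $\fN\times_{\fK_0}T$ parameterizes the stable logarithmic maps to $P/T$ that satisfy (2) and (3) and for which $C\to\oC$ is a partial stabilization of marked curves. The last condition is closed, by uniqueness of stable limits (compare \cite[Section~3.1]{HW}). Together with (3) it fixes the degree of a relatively ample bundle on $P$. Stable logarithmic maps to $P/T$ with fixed genus, degree and contact orders form a proper Deligne--Mumford stack over $T$ \cite{GS,AC,ACMW}. So $\fN\to\fK_0$ is proper and of Deligne--Mumford type. The same argument with $\cX$ in place of $\cY$ applies to $\fM\to\fK_0$. The assertion for $\varpi$ follows.
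\end{proof}

\section{The universal birational morphism}\label{sec:univ}

Let $\fB\subset\fM$ be the closed locus where some component of the curve maps into $\cZ$.

\subsection{Curves with no component in the center}

\begin{lemma}\label{lem:generic}
The stack $\fM\smallsetminus\fB$ is smooth over $\fA$. It contains a dense open substack $\fM^\circ$, smooth over the ground field, over which $\varpi$ is an isomorphism.
\end{lemma}

\begin{proof}
At a point outside $\fB$, the pullback of $T_{\cX/\cA_X}$ to $C$ lies in degrees $\le0$, and its zeroth cohomology sheaf has finite support by Proposition~\ref{prop:tangent}. Hence
\begin{equation}\label{eq:H1}
H^1(C,T_{\cX/\cA_X}\otimes L)=0\quad\text{for every line bundle }L\text{ on }C.
\end{equation}
This gives smoothness over $\fA$. In particular, the part $\fM_1$ of $\fM\smallsetminus\fB$ lying over $\fA^\circ$ is dense.

Over $\fA^\circ$ the curve is smooth and its map to $\cA_X$ lifts to $\cA_1$. The lift sends unmarked points to the open point, and markings to points of codimension at most one. By \eqref{eq:H1} with $L=\cO(-x)$, the evaluation map from the universal curve
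\[
C_{\fM_1}\longrightarrow C_{\fA^\circ}\times_{\cA_X}\cX=C_{\fA^\circ}\times_{\cA_1}\cX_1
\]
is smooth. Now $\cZ_1$ has codimension at least two in the open fiber of $\cX_1\to\cA_1$, and at least one in the fibers over points of codimension one. Its preimage in $C_{\fM_1}$ therefore has codimension at least two. So the curves avoiding $\cZ_1$ form a dense open substack $\fM^\circ\subset\fM_1$.

Take a geometric point $\oC\to\cX$ of $\fM^\circ$, with markings $x_j$. The map \eqref{eq:toroidal} lifts it to $u\colon\oC\to\cY$. The lift is unique, because $\cY\to\cX$ is separated and is an isomorphism over the image of the generic point. If $F$ is exceptional or a boundary component, its pullback to $X_1\smallsetminus Z_1$ is supported on the boundary. Hence
\begin{equation}\label{eq:contact}
u^*\cF=\sum_jv_j(F)\,x_j .
\end{equation}
Thus $u$ defines a point of $\fN$. Any other point of the fiber would have underlying map obtained from $u$ by attaching rational trees in the fibers of $\cY\to\cX$. By (3) and \eqref{eq:contact}, a relatively ample exceptional divisor has degree zero on these trees. They are therefore constant, and stability excludes them. A smooth curve whose generic point maps to the interior has a unique minimal logarithmic enhancement, with trivial logarithmic structure on the base. So the fiber has one point, without automorphisms.

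At this point $\fP\to\fA$ is \'etale, as both are \'etale over the stack of smooth curves. The cone of $T_{\cY/\cA_Y}\to T_{\cX/\cA_X}$ pulls back to the cone of $T_Y^{\log}\to h^*T_X^{\log}$. It is therefore supported on the descent of $R$. The curve $u$ avoids this divisor, by \eqref{eq:contact} and $v_j(R)=0$. Hence $\varpi$ is \'etale over $\fM^\circ$, and so it is an isomorphism there.
\end{proof}

\subsection{Components in the center: proof of Proposition~\ref{prop:dim}}\label{sec:count}

Let $\fA'$ parameterize a point of $\fA$ together with a subcurve $C'$, and let $C''$ be the union of the other components. The map $\fA'\to\fA$ is finite. Where $C'\ne C$ its image misses $\fA^\circ$, so that $\dim\fA'<3g-3+m$ there. Put
\[
\fZ=\Sec(C',\cW_\red)\ \text{ over }\fA',\qquad N=T_X^{\log}|_Z\big/T_{Z/\cW_\red}.
\]
In case (A), $\fZ$ is the stack of Definition~\ref{def:exc} and $N=T_X^{\log}|_Z$. In case (B), $N=N_{Z/S}$, and for the purposes of Proposition~\ref{prop:dim} we define excessive maps by \eqref{eq:exc}, using this $\fZ$ and with $N$ in place of $T_X^{\log}$.

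Consider the stack
\[
\fB'=\Sec(C,\cX)\times_{\Sec(C',\cX)}\Sec(C',\cZ)
\]
over $\fA'$. It is closed in $\fM\times_\fA\fA'$. So it is finite over $\fM$, with image $\fB$. It also maps to $\fZ$. The function
\[
\nu=\chi(C',T_{\cX/\cA_X})-\chi(C',T_{\cZ/\cW_\red})
\]
is locally constant on $\fB'$. In the Grothendieck group of $Z$ we have
\[
[T_{\cX/\cA_X}]=[T_X^{\log}]-[T_{X/\cX}],\qquad [T_{\cZ/\cW_\red}]=[T_{Z/\cW_\red}]-[T_{X/\cX}].
\]
Hence $\nu=\chi(C',f^*N)$ at any point induced by a map $f\colon C\to X$.

The points of $\fB'$ whose image $z\in\fZ$ satisfies $\dim_z\fZ\ge3g-3+m+\nu$ form a closed set. Let $\fE\subset\fB$ be its image. Then $\fE$ is closed, and $\psi^{-1}\fE$ is the set of excessive maps.

Let $\fB''\subset\fB'$ be the open substack where no component of $C''$ maps into $\cZ$. It still surjects onto $\fB$. At its points, $\Sec(C,\cX)\to\Sec(C',\cX)$ has tangent complex
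\[
R\Gamma\bigl(C'',T_{\cX/\cA_X}(-C'\cap C'')\bigr),
\]
so it is smooth by the argument for \eqref{eq:H1}. The map $\Sec(C',\cZ)\to\fZ$ is smooth by Proposition~\ref{prop:tangent}(ii). Therefore $\fB''\to\fZ$ is smooth, of relative dimension $\chi(C,T_{\cX/\cA_X})-\nu$. At a point not lying over $\fE$, the local dimension of $\fB''$ is thus
\[
\dim_z\fZ+\chi(C,T_{\cX/\cA_X})-\nu\ <\ 3g-3+m+\chi(C,T_{\cX/\cA_X})=\vdim\fM .
\]
This bounds the dimension of $\fB\smallsetminus\fE$. Lemma~\ref{lem:generic} gives the same bound for $\fM\smallsetminus(\fB\cup\fM^\circ)$. \qed

\section{Virtual classes}\label{sec:vir}

\subsection{Chow groups of higher stacks}

We use the groups $A_e(\fS,i)$ and $A_e(\fS)=A_e(\fS,0)$ of Khan \cite[Sections~2--3]{Kh}. They are defined for all Artin stacks in our sense, and have the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} They depend only on the reduced truncation. A closed substack and its complement give a long exact sequence. Pullback along a torsor under a smooth linear stack is an isomorphism.
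\item\label{C2} Proper morphisms of Deligne--Mumford type have pushforwards, and quasi-smooth morphisms have Gysin pullbacks. These are functorial, and commute in cartesian squares.
\item\label{C3} For $1$-stacks of finite type with affine stabilizers, $A_e$ is Kresch's Chow group \cite{Kr}. Gysin pullbacks along morphisms of Deligne--Mumford type are the virtual pullbacks of \cite{Man}.
\item\label{C4} The complex computing $A_e(\fS,*)$ is the limit, over smooth maps $U\to\fS$ from affine schemes, of Bloch's complexes of $U$ in dimension $e+\dim(U/\fS)$.
\end{enumerate}
By \ref{C4}, all $A_e(\fS,i)$ vanish when $\dim\fS<e$. By \ref{C1}, removing a closed substack of dimension less than $e$ then does not change $A_e$.

\subsection{Conclusion}\label{sec:conclusion}

Define $[\fM]^\vir$ and $[\fN]^\vir$ as the Gysin pullbacks of $[\fA]$ and $[\fP]$. The usual class $[\oM_\Gamma(X)]^\vir$ is the virtual pullback of $[\fA]$ for the obstruction theory given by $R\Gamma(C,f^*T_X^{\log})$ \cite[Proposition~6.3.1]{AW}. The same holds for $Y$ and $[\fP]$, since $\cA_Y$ is logarithmically \'etale over a point and $\fP$ is \'etale over the stack of maps to $\cA_Y$. So Proposition~\ref{prop:cart} and \ref{C2} give
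\begin{equation}\label{eq:delta}
\Delta_\Gamma=\psi^!\delta,\qquad \delta=\varpi_*[\fN]^\vir-[\fM]^\vir .
\end{equation}

The locus in $\fN$ where $\vdim\fN\ne\vdim\fM$ is open and closed. Its image in $\fM$ is closed, and misses the image of $\psi$ because $\beta_Y\cdot R=0$. We remove this image, and then pass to a quasi-compact open neighborhood of the image of $\psi$. Now $\delta$ has dimension $\vdim\fM$ on each connected component.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:smooth}]
By Lemma~\ref{lem:generic}, $\delta$ vanishes on $\fM^\circ$. By the dimension bound in Proposition~\ref{prop:dim}, it vanishes on $\fM\smallsetminus\fE$. By \eqref{eq:delta} and \ref{C1}, $\Delta_\Gamma$ is the pushforward of a class on the closed set $\psi^{-1}\fE$. In case (A) this is Theorem~\ref{thm:main}.

In case (B), $\fZ$ is a closed substack of $\fA'$, so $\dim\fZ\le3g-3+m$. The inequality is strict where $C'\ne C$. It is also strict if $S\ne X$, since then the image of $\fZ$ misses $\fA^\circ$. So every point of $\psi^{-1}\fE$ satisfies (i) or (ii) of Theorem~\ref{thm:smooth}.
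\end{proof}

\section{Genus zero and genus one}\label{sec:low}

We prove Corollary~\ref{cor:low}. Part (iii) follows from Theorem~\ref{thm:smooth} and Riemann--Roch, since $\chi(\cO_{C'})\ge1-g$ for every subcurve. For (i) and (ii) we show that no map is excessive.

\subsection{Genus zero}

Let $f(C')\subset Z$. The bundle $f^*T_X^{\log}$ is globally generated on each component of $C'$, and $C'$ is a disjoint union of rational trees. So $H^1(C',f^*T_X^{\log}(-x))=0$ for every smooth point $x$. Hence $\Sec(C',X)$ is smooth over $\fA'$ at $f$, of relative dimension $\chi(C',f^*T_X^{\log})$. It contains $\fZ$ as a closed substack. If $C'\ne C$, then $\dim\fA'<3g-3+m$, so \eqref{eq:exc} fails.

If $C'=C$, choose smooth-locally on $\fA$ a section $x$ of the curve that avoids the special points. Evaluation at $x$ is a smooth map $\Sec(C,X)\to X\times_{\cA_X}\fA$ near $f$. The preimage of $Z$ in the target is nowhere dense, as one sees over $\fA^\circ$. So $\fZ$ is nowhere dense in $\Sec(C,X)$ near $f$, and \eqref{eq:exc} fails again.

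\subsection{Genus one}

Here $C'$ is contracted, so $C'\ne C$ and $\dim\fA'\le m-1$. Suppose $C'$ has $l$ connected components, of which $l_D$ map to $D_X$. To lift a connected component to a given point of $Z$ requires no further choice if the point is in the interior, and requires a trivialization of one line bundle if it is in $D_X$. Therefore
\[
\dim\fZ\le m-1+l_D .
\]
The right side of \eqref{eq:exc} is $m+n\chi(\cO_{C'})$, and $\chi(\cO_{C'})$ is $l$ or $l-1$. Since $n\ge2$, the inequality \eqref{eq:exc} can hold only if $C'$ is connected of genus one and maps to a point of a component $D_1\subset D_X$. Moreover, $\fZ$ must then dominate a logarithmic stratum of $\fA$ of codimension one. The pullback $L$ of $\cO(D_1)$ is then trivial on $C'$ at a general point of that stratum. We show that this is impossible.

The cone of tropical maps of the stratum is a ray. The vertices of $C'$ lie in the interior of the ray of $D_1$, and the edges meeting them map to that ray. None of these edges has slope zero. Otherwise its length could be varied without moving any vertex, and the cone would have dimension at least two.

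Suppose $C'$ has a smooth elliptic component. On it $L\cong\cO(\sum u_qq)$, where $q$ runs over the special points and the $u_q$ are the slopes. Moving a node along this component changes $L$. Otherwise $C'$ contains a cycle of rational curves. Multiplying the smoothing parameter of a node $q$ of the cycle, in the logarithmic structure of the base, by $\lambda\in\mathbb G_m$ multiplies the gluing parameter of $L$ by $\lambda^{\pm u_q}$. Both deformations fix the tropical map. They therefore carry logarithmic maps to $\cA_X$ and stay in the stratum. So $L|_{C'}$ is not generically trivial. \qed

\section{Primary invariants}\label{sec:primary}

We prove Theorem~\ref{thm:primary}. The class $\delta$ is supported on curves with components over $Z$. We integrate over the moduli of these components, and show that the remaining curves move in too few dimensions.

\subsection{A surjectivity lemma}

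Call a stack \emph{elementary} if it is obtained from a $1$-stack of finite type with affine stabilizers by a finite tower of linear stacks and representable morphisms of finite type. Choosing a null-homotopy of a section $\cO\to P$ of a perfect complex is such a tower: it gives the fiber over $1$ of $\VV(\fib(\cO\to P))\to\mathbb A^1$.

\begin{lemma}\label{lem:surj}
If $\fS$ is elementary and $\fS'\to\fS$ is finite and surjective, then $A_e(\fS')\to A_e(\fS)$ is surjective.
\end{lemma}

\begin{proof}
We first show that $A_e(\fS,i)=0$ for $i<0$, by induction on the number of linear steps. Representable steps at the bottom of the tower can be absorbed into its base. By \ref{C1} we may stratify the base. By \cite[Section~3.5]{Kr} we may then take it to be the quotient of a quasi-projective scheme by a linearized action of a linear algebraic group. If there are no linear steps, the groups are equivariant higher Chow groups \cite{KhR}, which vanish in negative degrees.

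Otherwise let $\VV(P)$ be the first step. The base has the resolution property, so $P$ is represented by a bounded complex of vector bundles. The map $\VV(P^{\ge0})\to\VV(P)$ is a torsor under the smooth linear stack $\VV(P^{<0}[-1])$, and its source is affine over the base. Pull the tower back along this map. By \ref{C1} this changes the groups only by a shift of $e$, and it removes one linear step.

It follows that classes on an open substack of an elementary stack extend. To prove the lemma we may assume that $\fS$ and $\fS'$ are reduced. The map is then finite \'etale over a dense open substack, where pushforward is surjective. Given a class on $\fS$, lift it over this open substack and extend the lift to $\fS'$. The error is supported on a smaller closed substack, and we conclude by noetherian induction.
\end{proof}

\subsection{Anchored maps}

We use case (A). Since $W$ is a zero locus, the map $X\to\cH$ lifts to $\cB$. The resulting map $X\to\cX\times_\cH\cB$ is smooth, because $T_{\cB/\cH}$ lies in degrees $\le-1$. For the rest of this section we replace $\cX$ by its image, and $\cY$ and $\cZ$ by their pullbacks. Propositions~\ref{prop:tangent} and~\ref{prop:descent} still hold, and hence so do the results of Sections~\ref{sec:alg}--\ref{sec:vir}.

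An \emph{anchored curve} is a possibly disconnected nodal curve $B$ carrying $m_B$ of the $m$ markings and $k$ further marked points, the \emph{anchors}. Each anchor is labeled by a point of $Z$. An \emph{anchored map} from $B$ to $X$, $Z$, $\cX$, $\cZ$ or $\cA_X$ is an ordinary map, with an identification of its value at each anchor with the image of the label. Fix the genus, markings and labels of each connected component of $B$. Let
\[
K\xrightarrow{\ \psi\ }\fK\longrightarrow\fQ
\]
be the derived stacks of stable anchored maps to $X$ of class $\beta$, of anchored maps to $\cX$, and of anchored maps to $\cA_X$. Both arrows are quasi-smooth by \ref{W2}. The stack $K$ is proper, and we define $\ev\colon K\to X^m$ by sending the missing markings to specified points of $Z$. We always replace $\fK$ by a sufficiently small quasi-compact open neighborhood of $\psi(K)$.

The stack $\fK$ is elementary. Indeed, anchored maps to $\cA_X\times\cB$ form a $1$-stack with affine stabilizers. Over it we must choose a map $B_s\to W$ over $\cA_X$, prescribed above the anchors. Since $Z$ is finite, $W$ is the derived zero locus of finitely many functions on an affine space. So a map $B_s\to W$ consists of coordinate functions and null-homotopies of the equations. To make it a map over $\cA^a$, we choose homomorphisms between $a$ pairs of line bundles on $B_s$, require them to be invertible, and choose homotopies between the corresponding sections. Lying over $\cA_X$ is then an open condition. Prescribing these data above the anchors amounts to choosing further homotopies. Each step is an open condition or the choice of a section or null-homotopy in a perfect complex.

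Say that a geometric point of $\fK$ is \emph{extendable} if its map $B\to\cA_X$ is the restriction of a point $C\to\cA_X$ of $\fA$, where $C$ is obtained by attaching a stable marked curve $C'$ to $B$ along the anchors, and each connected component of $C'$ maps to the image of a point of $Z$. Let $\fK^\circ\subset\fK$ be the open locus where no component of $B$ maps into $\cZ$.

\begin{lemma}\label{lem:thin}
Let $k>0$, and let $\fV\subset\fK$ be a closed substack all of whose geometric points are extendable. Then on each connected component of $\fK$,
\[
\dim(\fV\cap\fK^\circ)+\vdim(K/\fK)<d .
\]
\end{lemma}

\begin{proof}
Given an extension $C\to\cA_X$, replace $C'$ by one unmarked rational tail at each anchor, keeping the logarithmic structure along $B$. A logarithmic map to $\cA_X$ is the same as a map of tropicalizations, with no balancing condition. We can therefore place each new vertex where the adjacent vertex of $C'$ was. This gives a logarithmic map with the same restriction to $B$.

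The new map lies in a logarithmically smooth stack of dimension $-3\chi(\cO_B)+m_B$. The lengths of the $k$ new edges vary independently, so it lies in a stratum of codimension at least $k$. Now forget the tails and the logarithmic structure. Automorphisms of a minimal logarithmic map inject into those of the underlying map \cite{Wise}, and each tail has a two-dimensional automorphism group. So the nonempty fibers of this forgetful map have dimension at least $-2k$. Anchoring adds at most $k$ to the dimension, since the points of $\cA_X$ under $Z$ have stabilizers of dimension at most one. Hence the image of $\fV$ in $\fQ$ has dimension at most
\[
-3\chi(\cO_B)+m_B-k+2k+k .
\]

The map $\fK^\circ\to\fQ$ is smooth by \eqref{eq:H1}. Writing $c_1=c_1(T_X^{\log})$, we have $\vdim(K/\fQ)=c_1\cdot\beta+n\chi(\cO_B)-nk$. So the left side of the claimed inequality is at most
\[
(n-3)\chi(\cO_B)+c_1\cdot\beta+m_B+(2-n)k .
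\]
On the other hand $d=(n-3)\bigl(\chi(\cO_B)+\chi(\cO_{C'})-k\bigr)+c_1\cdot\beta+m$. The difference is
\[
\sum\bigl((3-n)(g'-1)+k'+m'\bigr),
\]
summed over the connected components of $C'$, where a component has genus $g'$, $k'$ anchors and $m'$ markings. We have $k'\ge1$ since $C$ is connected, and $k'+m'\ge3$ when $g'=0$. As $n$ is $2$ or $3$, every term is positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:primary}}

A \emph{term} is a class $\ev_*\psi^!\alpha\in A_d(X^m)$, where $\alpha$ is a class on a closed substack $\fV\subset\fK$ of extendable points, and $\alpha$ vanishes on $\fV\cap\fK^\circ$. When $k>0$ this vanishing is automatic, by Lemma~\ref{lem:thin} and \ref{C4}.

The class $\ev_*\Delta_\Gamma$ is a term with $k=0$. Indeed, $\fM\to\fK_0$ is proper by Section~\ref{sec:cart}, and $\oM_\Gamma(X)=K\times_{\fK_0}\fM$. Take $\fV$ to be the image of $\fM$ and $\alpha$ the pushforward of $\delta$. It vanishes on $\fV\cap\fK^\circ$ because $\delta$ vanishes outside $\fE\subset\fB$.

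We now rewrite any term as a finite sum of terms in which components have been removed from $B$. Let $\fK'$ parameterize a point of $\fK$, a decomposition $B=B'\cup B''$ with $B'\ne\emptyset$ and with ordered connecting nodes, and an anchored lift of $B'$ to $\cZ$. The map $\iota\colon\fK'\to\fK$ is finite, with image $\fK\smallsetminus\fK^\circ$. By \ref{C1} and Lemma~\ref{lem:surj}, $\alpha=\iota_*\alpha'$ for a class $\alpha'$ on $\iota^{-1}\fV$.

Since $X\times_\cX\cZ=Z$ is finite and reduced, $K\times_\fK\fK'$ is a finite disjoint union of products $\oM\times K''$. Here $\oM$ is a proper moduli stack of stable marked curves $B'$, and $K''$ parameterizes stable anchored maps from $B''$, with the connecting nodes as new anchors. Note that $B''\ne\emptyset$ because $\beta\ne0$. The projection to $\fK'$ factors as
\[
\oM\times K''\xrightarrow{\ 1\times\psi''\ }\oM\times\fK''\xrightarrow{\ \epsilon\ }\fK' .
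\]
The map $\epsilon$ is the restriction to an open substack of a base change of the map from anchored maps $B'\to Z$ to anchored maps $B'\to\cZ$. It is quasi-smooth because $Z\to\cZ$ is smooth. Since $\oM$ is proper, $\epsilon$ lands in our chosen neighborhood once $\fK''$ is small enough. Let $p\colon\oM\times\fK''\to\fK''$ be the projection. Evaluation on $\oM\times K''$ factors through $K''$, so \ref{C2} gives
\[
\ev_*\psi^!\alpha=\sum\ev_*(\psi'')^!\bigl(p_*\epsilon^!\alpha'\bigr).
\]
The class $p_*\epsilon^!\alpha'$ lives on the closed substack $p(\epsilon^{-1}\iota^{-1}\fV)$. Its points are extendable: replace $C'$ by $C'\cup B'$. Each summand has $k>0$, and is therefore a term.

Start with $\ev_*\Delta_\Gamma$ and rewrite $t$ times. In every resulting term, $C'$ can be taken to have at least $t$ components. If a term is nonzero, then $K$ and $\fV$ are nonempty. Attaching $C'$ to a point of $K$ gives a stable map to $X$ of genus $g$ and class $\beta$, with $m$ markings and at least $t$ components. This is impossible for large $t$. Hence $\ev_*\Delta_\Gamma=0$. \qed

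\section{Surfaces and threefolds}\label{sec:ex}

\subsection{Surfaces: proof of Theorem~\ref{thm:surfaces}}

Suppose first that $\beta\ne0$. Blow up $X$ repeatedly at those nodes of the boundary where the rational map to $Y$ is undefined. The process ends, being part of the usual elimination of indeterminacy. We obtain a logarithmic modification $X'\to X$ such that $X'\dashrightarrow Y$ is defined on an open set $O$ containing all nodes of $D_{X'}$.

Choose a smooth projective logarithmic modification $Y'\to Y$ that dominates $X'$ and has simple normal crossings boundary. Over $O$, the logarithmically \'etale map $Y'\to Y$ factors through $X'$. Logarithmic Jacobians are multiplicative, so $Y'\to X'$ is logarithmically \'etale over $O$. Thus it has a finite center disjoint from the singular locus of $D_{X'}$. Corollary~\ref{cor:low} and Theorem~\ref{thm:primary} apply to it. The maps $X'\to X$ and $Y'\to Y$ preserve virtual classes, so $\Delta_\Gamma$ is the pushforward of the corresponding class for $Y'\to X'$. This proves (i) for $\beta\ne0$.

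If $\beta=0$, the moduli spaces are empty unless all $v_j$ are trivial. In that case $\oM_\Gamma(X)=\oM_{g,m}\times X$, with virtual class $e(\mathbb E^\vee\boxtimes T_X^{\log})$, where $\mathbb E$ is the Hodge bundle. Write $c_i=c_i(T_X^{\log})$. By Mumford's relations $\lambda_g^2=0$ and $\lambda_{g-1}^2=2\lambda_g\lambda_{g-2}$, this class is
\[
1\quad(g=0),\qquad c_2-\lambda_1c_1\quad(g=1),\qquad \lambda_g\lambda_{g-2}\,c_1^2-\lambda_g\lambda_{g-1}\,c_1\quad(g\ge2).
\]
The same holds on $Y$, where $c_1(T_Y^{\log})=h^*c_1-R$ and $R$ is exceptional. If $h$ is an isomorphism over the interior, then $h_*c_2(T_Y^{\log})=c_2$, because $c(T^{\log})$ is the Chern--Schwartz--MacPherson class of the interior \cite{Al}. So $\Delta_\Gamma=0$ for $g\le1$.

For $g\ge2$ and any $h$, we get
\[
\Delta_\Gamma=\lambda_g\lambda_{g-2}\times h_*(R^2).
\]
The first factor has positive dimension $g-1+m$, so $\ev_*\Delta_\Gamma=0$. This completes (i).

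For (ii), take $m=0$. We have $\lambda_g\lambda_{g-2}\ne0$, because $2\lambda_g\lambda_{g-1}\lambda_{g-2}=\lambda_{g-1}^3$ has nonzero degree on $\oM_g$ \cite[Theorem~4]{FP}. The intersection form on exceptional curves is negative definite. So $\Delta_\Gamma=0$ forces $R=0$, which means that $h$ is logarithmically \'etale. The converse is the case $Z=\emptyset$ of Theorem~\ref{thm:main}. \qed

\subsection{Threefolds: proof of Proposition~\ref{prop:threefold}}

Let $\ell$ be the $(-2)$-curve on the Hirzebruch surface $\mathbb F_2$. Put
\[
X=\PP^1\times\mathbb F_2,\qquad D_X=\{\infty\}\times\mathbb F_2,\qquad Z=\{\infty\}\times\ell,\qquad\beta=[Z].
\]
Let $Y$ be the blow-up along $Z$, with $D_Y=h^{-1}(D_X)_\red$. The virtual dimension for $\Gamma=(g,\beta)$ is zero. The surface $\Sigma=\PP^1\times\ell$, with boundary $Z$, embeds strictly in $X$ with normal bundle $\cO(0,-2)$. As a strict transform, it also embeds strictly in $Y$, with normal bundle $\cO(-1,-2)$.

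Every curve of class $\beta$ lies in $\Sigma$. A curve of class $\beta_Y$ consists of a component mapping isomorphically to $\ell$, together with fibers of $h$. The fibers meet $\Sigma$ positively, and $\beta_Y\cdot\Sigma=-2$. So the first component lies in $\Sigma$. It then has class $\beta_Y$, and no fibers occur. Neither normal bundle has sections on these curves. Hence both moduli spaces are equal to
\[
\oM_\Gamma(\Sigma)=\PP^1\times\oM_g(\PP^1,1).
\]

Let $\rho$ be the projection from the universal curve over $\oM_g(\PP^1,1)$, and put $H_j=R^1\rho_*f^*\cO(-j)$. The bundles $H_1$ and $H_2$ have ranks $g$ and $g+1$. The two virtual classes are
\[
e\bigl(\cO(-r)\boxtimes H_2\bigr)\,e\bigl(\cO(1)\boxtimes\mathbb E^\vee\bigr)\cap\bigl([\PP^1]\times[\oM_g(\PP^1,1)]^\vir\bigr),
\]
with $r=0$ for $X$ and $r=1$ for $Y$. The Euler sequence on $\ell$ gives an exact sequence
\[
0\to\cO\to H_2\to H_1^{\oplus2}\to\mathbb E^\vee\to0 .
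\]
Subtracting the two classes, we find
\[
\deg\Delta_\Gamma=-\int_{[\oM_g(\PP^1,1)]^\vir}c_g(H_2)\,c_g(\mathbb E^\vee)=-\int_{[\oM_g(\PP^1,1)]^\vir}e(H_1^{\oplus2}).
\]
By \cite[Theorem~3]{FP}, the last integral is the coefficient of $t^{2g}$ in $\bigl((t/2)/\sin(t/2)\bigr)^2$. It is positive for every $g$. In genus zero, $\fZ$ is a single point near the map onto $Z$, and both sides of \eqref{eq:exc} are zero.

For the affine example, choose a smooth ample curve $G\subset\mathbb F_2$ in the class of $\ell$ plus three fibers, so that $G\cdot\ell=1$. Add $\PP^1\times G$ to $D_X$, and its preimage to $D_Y$. The interior becomes the affine variety $\mathbb A^1\times(\mathbb F_2\smallsetminus G)$. Take $g=0$, the same $\beta$, and one marking of contact order one with the new divisor. As before, both moduli spaces are $\PP^1$. The obstruction bundles are $\cO$ for $X$ and $\cO(-1)$ for $Y$, so $\deg\Delta_\Gamma=-1$. \qed

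\begin{thebibliography}{ACMW}

\bibitem[AC]{AC} D. Abramovich and Q. Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).

\bibitem[ACMW]{ACMW} D. Abramovich, Q. Chen, S. Marcus and J. Wise, \emph{Boundedness of the space of stable logarithmic maps}, J. Eur. Math. Soc. 19 (2017).

\bibitem[AMW]{AMW} D. Abramovich, S. Marcus and J. Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014).

\bibitem[AW]{AW} D. Abramovich and J. Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).

\bibitem[Al]{Al} P. Aluffi, \emph{Differential forms with logarithmic poles and Chern--Schwartz--MacPherson classes of singular varieties}, C. R. Acad. Sci. Paris 329 (1999).

\bibitem[BBG]{BBG} P. Bousseau, A. Brini and M. van Garrel, \emph{Stable maps to Looijenga pairs}, arXiv:2011.08830.

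\bibitem[CHL]{CHL} Y.-C. Chou, L. Herr and Y.-P. Lee, \emph{The log product formula in quantum $K$-theory}, Math. Proc. Cambridge Philos. Soc. 175 (2023).

\bibitem[Cos]{Cos} K. Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006).

\bibitem[FP]{FP} C. Faber and R. Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000).

\bibitem[Ga]{Ga} A. Gathmann, \emph{Gromov--Witten invariants of blow-ups}, J. Algebraic Geom. 10 (2001).

\bibitem[GS]{GS} M. Gross and B. Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).

\bibitem[HLP]{HLP} D. Halpern-Leistner and A. Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. 159 (2023).

\bibitem[HKR]{HKR} J. Hekking, A. A. Khan and D. Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.

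\bibitem[HHS]{HHS} L. Herr, D. Holmes and P. Spelier, \emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem[HW]{HW} L. Herr and J. Wise, \emph{Costello's pushforward formula: errata and generalization}, arXiv:2103.10348.

\bibitem[Hu]{Hu} J. Hu, \emph{Gromov--Witten invariants of blow-ups along points and curves}, Math. Z. 233 (2000).

\bibitem[J1]{J1} S. Johnston, \emph{Birational invariance in punctured log Gromov--Witten theory}, arXiv:2210.06079.

\bibitem[J2]{J2} S. Johnston, \emph{Punctured log Gromov--Witten theory of log modifications and double ramification cycles with target log variety}, arXiv:2609.16602.

\bibitem[Kh1]{Kh} A. A. Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332, version of November 2026.

\bibitem[Kh2]{KhL} A. A. Khan, \emph{Lectures on algebraic stacks}, arXiv:2310.12456.

\bibitem[KRa]{KhR} A. A. Khan and C. Ravi, \emph{Equivariant generalized cohomology via stacks}, arXiv:2209.07801.

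\bibitem[KRy]{KR} A. A. Khan and D. Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

\bibitem[Kr]{Kr} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999).

\bibitem[Lai]{Lai} H.-H. Lai, \emph{Gromov--Witten invariants of blow-ups along submanifolds with convex normal bundles}, Geom. Topol. 13 (2009).

\bibitem[LY]{LY} S. Lee and S. Yun, \emph{Blow-up formulas of Gromov--Witten invariants and virtual cycles under positivity conditions}, arXiv:2609.14553.

\bibitem[Man]{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

\bibitem[Wi]{Wise} J. Wise, \emph{Moduli of morphisms of logarithmic schemes}, Algebra Number Theory 10 (2016).

\end{thebibliography}
\end{document}
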